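\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Wc}{W^{\mathrm{conv}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\title{Moser's Worm Problem in High Dimensions: Covers and Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of the least volume of a subset of $\R^d$ which contains a congruent copy of every curve of unit length. This is the $d$-dimensional form of Moser's worm problem. We show that the $d$th root of this volume lies between two constant multiples of $d^{-3/2}$, whether or not the set is required to be convex. H\aa stad, Linusson and W\"astlund obtained the upper bound $O(d^{-3/2}\sqrt{\log d})$, while the classical extremal curves give a lower bound of order $d^{-2}$, and only for convex sets. Our lower bound holds for arbitrary sets. Given a set of small volume, we use a branching Gaussian construction to produce a smooth curve which fits into it in no position. More generally, for every compact connected metric space $T$, we prove that the corresponding quantity for $1$-Lipschitz images of $T$ is comparable to $\eps_d(T)/\sqrt d$, where $\eps_d(T)$ is the least radius of $d$ balls which cover $T$. All constants are absolute and explicit.
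\end{abstract}

\maketitle

\section{Introduction}

Universal covering problems ask for the smallest set which can accommodate every member of a given family of shapes; see \cite[Section 11.4]{BMP}. One of the best known is the \emph{worm problem} of Leo Moser \cite{Moser}, which asks for the least area of a plane set containing a congruent copy of every curve of unit length. The question makes sense in every dimension. We write
\begin{equation}\label{eq:Wd}
W_d\coloneqq\inf\{\vol(E): E\subset\R^d\text{ contains a congruent copy of every curve of length }1\},
\end{equation}
and we write $\Wc_d$ for the same infimum over convex sets. H\aa stad, Linusson and W\"astlund \cite{HLW} studied this problem for large $d$. They showed that every curve of unit length lies in a slab of width $O(d^{-3/2}\sqrt{\log d})$, and used this to construct covers of volume at most
\begin{equation}\label{eq:HLW}
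\big(C\,d^{-3/2}\sqrt{\log d}\,\big)^d .
\end{equation}

A simple lower bound comes from a staircase. The path which moves by $1/d$ in each coordinate direction in turn has length $1$, and its convex hull is a simplex. Therefore
\begin{equation}\label{eq:stair}
\Wc_d\ \ge\ \frac{1}{d!\,d^d}\ \ge\ \big(d^{-2}\big)^d .
\end{equation}
The extremal convex arcs of Nudel'man \cite{Nudelman} improve the constant, but not the exponent $2$. Thus \eqref{eq:HLW} and \eqref{eq:stair} differ by a factor of roughly $d^{d/2}$.

Without convexity, a single curve gives no information when $d\ge2$, since it has measure zero. In fact, Ward \cite{Ward} and Davies \cite{Davies} constructed plane sets of measure zero which contain a copy of every polygonal arc. Marstrand \cite{Marstrand} proved that no null set contains a copy of every smooth curve. We are not aware of an earlier lower bound for $W_d$ with explicit dependence on $d$, or of one for $\Wc_d$ with an exponent better than that in \eqref{eq:stair}.

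In this article, we show that the correct order is $d^{-3/2}$ for both problems. We treat the two bounds in turn.\medskip

\textbf{A Cover Without the Logarithm.}
After some background in Section~\ref{sec:prelim}, we show in Section~\ref{sec:upper} that the convex body
\begin{equation}\label{eq:Kd}
K_d\coloneqq\Big\{x\in\R^d:\ \sum_{i=k}^d x_i^2\le \frac1{k^2}\ \text{ for } k=1,\dots,d\Big\}
\end{equation}
covers all curves of unit length, and that its volume is at most $(33\,d^{-3/2})^d$. This is the easier half of the result. It aligns the coordinate axes with successively finer samples of the curve. A related estimate without a logarithm is Nazarov's bound $O(d^{-3/2})$ for the inradius of the convex hull of a closed curve of unit length, which appears in \cite{GW} and also uses a multiscale decomposition of the curve.\medskip

\textbf{A Matching Lower Bound for Arbitrary Sets.}
Our main contribution, in Section~\ref{sec:lower}, is to show that no set does substantially better than $K_d$.

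\begin{theorem}\label{thm:worm}
For every $d\ge1$,
\[
\Big(\frac{1}{18000\,d^{3/2}}\Big)^d\ \le\ W_d\ \le\ \Wc_d\ \le\ \Big(\frac{33}{d^{3/2}}\Big)^d .
\]
\end{theorem}

The exponent can be explained by counting parameters. A curve of unit length can visit $N$ arbitrary points of a ball of radius $1/(2N)$. These points have $Nd$ coordinates, whereas a rigid motion has only about $d^2/2$ parameters. When $N$ is a large multiple of $d$, the freedom to move the curve should therefore be of little use. One then expects a cover to be about as large as a ball of radius $c/d$, and such a ball has volume $(c'd^{-3/2})^d$.

Playing random points against a family of transformations of limited size is an idea of Gluskin \cite{Gluskin}. Arman, Bondarenko, Prymak and Radchenko \cite{ABPR} used an argument of this kind for Lebesgue's problem of covering all sets of unit diameter. The difficulty in our setting is that the cover may have structure at arbitrarily small scales, while every additional point costs length. We therefore let the random points branch at a sequence of decreasing scales, and we follow a Gaussian smoothing of the cover along the branches. The losses at the successive scales turn out to be summable.

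The argument uses little about the interval which parametrizes a curve, and it gives the following result, stated precisely in Theorem~\ref{thm:main}.

\begin{theorem}[Informal]
Let $T$ be a compact connected metric space, and let $\eps_d(T)$ be the least radius of $d$ balls which cover $T$. The least volume of a subset of $\R^d$ containing a congruent copy of every $1$-Lipschitz image of $T$ has $d$th root comparable to $\eps_d(T)/\sqrt d$, with absolute constants.
\end{theorem}

In Section~\ref{sec:examples}, we apply this to smooth curves, paths of finite $p$-variation and Lipschitz surfaces. Section~\ref{sec:connected} shows that connectedness cannot simply be dropped. We do not determine the best constants, and our bounds do not improve what is known about convex covers in dimensions two and three. Appendix~\ref{apx:notation} lists the notation, and Appendix~\ref{apx:proofs} contains the proofs of four elementary lemmas.

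\section{Preliminaries}\label{sec:prelim}

This section fixes the definitions and collects the elementary estimates that we need. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\vol$ for Lebesgue outer measure. Logarithms are natural.

\subsection{Rigid Motions and Covers}
Let $G\coloneqq O(d)\times\R^d$. We regard $g=(R,a)\in G$ as the rigid motion $gx=Rx+a$. We equip $G$ with the measure $dg=dR\,da$, where $dR$ is the Haar probability measure on $O(d)$ and $da$ is Lebesgue measure.

\begin{definition}
Let $T$ be a compact metric space. A set $E\subset\R^d$ is a \emph{$T$-cover} if for every $1$-Lipschitz map $\psi:T\to\R^d$ there is $g\in G$ such that $g\psi(T)\subset E$. We let $W_d(T)$ be the infimum of $\vol(E)$ over all $T$-covers, and $\Wc_d(T)$ the infimum over convex $T$-covers.
\end{definition}

A curve of length at most $1$ has a $1$-Lipschitz parametrization by $[0,1]$, and it can be extended to a curve of length exactly $1$. Hence $W_d=W_d([0,1])$ and $\Wc_d=\Wc_d([0,1])$.

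\begin{remark}
Allowing reflections makes our lower bounds stronger. It does not affect our upper bounds, since the covers that we construct are symmetric in the coordinate hyperplanes. All of our results therefore also hold for orientation-preserving motions.
\end{remark}

We need a lower bound for the measure of a neighborhood in $G$.

\begin{lemma}\label{lem:nbhd}
Let $(R,a)\in G$ and $0<\theta\le1$. The set
\[
\{(R',a')\in G:\ \|R'-R\|\le\theta,\ a'-a\in[-\theta,\theta]^d\}
\]
has measure at least $(\theta/3)^{d(d+1)}$.
\end{lemma}
\begin{proof}
See Appendix~\ref{apx:proofs}.
\end{proof}

\subsection{Entropy Numbers}

\begin{definition}
For a compact metric space $T$ and $n\ge1$, the \emph{entropy number} $\eps_n(T)$ is the infimum of all $\eps>0$ such that $T$ is covered by $n$ closed balls of radius $\eps$ with centers in $T$.
\end{definition}

For example, $\eps_n([0,1])=1/(2n)$. The first part of the next lemma is the usual comparison of packing and covering. The second is the farthest-point rule of Gonzalez \cite{Gonzalez}.

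\begin{lemma}\label{lem:points}
Let $T$ be a nonempty compact metric space.
\begin{enumerate}
\item If $0<\delta<\eps_n(T)$, then $T$ contains $n+1$ points whose pairwise distances exceed $\delta$.
\item There is a sequence $z_1,z_2,\ldots$ in $T$ such that, for every $k$, each point of $T$ is within distance $2\eps_k(T)$ of $\{z_1,\dots,z_k\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{apx:proofs}.
\end{proof}

The entropy numbers of a connected space cannot decrease much faster than those of an interval.

\begin{lemma}\label{lem:regular}
If $T$ is compact and connected, and $1\le k\le n$, then $k\,\eps_k(T)\le 6n\,\eps_n(T)$.
\end{lemma}
\begin{proof}
See Appendix~\ref{apx:proofs}.
\end{proof}

\subsection{Gaussian Smoothing}
Let $U\subset\R^d$ be a nonempty open set of finite volume. For $t>0$, define
\begin{equation}\label{eq:ft}
f_t(x)\coloneqq(2\pi t)^{-d/2}\int_U e^{-|x-z|^2/(2t)}\,dz .
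\end{equation}
This is the probability that $x+\xi\in U$, where $\xi$ is a centered Gaussian vector with covariance $tI$. We have
\begin{equation}\label{eq:basic}
0<f_t\le1,\qquad f_1\le\vol(U),\qquad \int_{\R^d}f_t=\vol(U).
\end{equation}
Gaussian variances add, and the law of a centered Gaussian vector $\xi$ with covariance $(t-s)I$ is invariant under $O(d)$. Hence, for $0<s<t$ and such a vector $\xi$,
\begin{equation}\label{eq:semigroup}
\E\, f_s\big(g(x+\xi)\big)=f_t(gx)\qquad\text{for all } g\in G,\ x\in\R^d .
\end{equation}

The following is a case of the Harnack inequality for the heat equation \cite{LY}. We include its short proof.

\begin{lemma}\label{lem:harnack}
Let $t>0$ and $\kappa>0$. If $|x-y|\le\kappa\sqrt{td}$, then $f_t(x)\le e^{\kappa d}f_{(1+\kappa)t}(y)$.
\end{lemma}
\begin{proof}
See Appendix~\ref{apx:proofs}.
\end{proof}

\section{A Convex Cover}\label{sec:upper}

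In this section, we show that a dilate of the body $K_d$ from \eqref{eq:Kd} is a $T$-cover, and we estimate its volume. Note that $K_d$ is convex, since it is an intersection of convex cylinders.

\begin{proposition}\label{prop:upper}
Let $T$ be a compact metric space, and set $A\coloneqq\max_{1\le k\le d}2k\,\eps_k(T)$. Then $AK_d$ is a $T$-cover. Moreover,
\begin{equation}\label{eq:volK}
\vol(K_d)\le\big(33\,d^{-3/2}\big)^d .
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi:T\to\R^d$ be $1$-Lipschitz, and let $z_1,z_2,\ldots$ be given by part (2) of Lemma~\ref{lem:points}. Let $H_k$ be the span of the first $k-1$ coordinate vectors, so that $H_1=\{0\}$. After a translation, $\psi(z_1)=0$. After an orthogonal transformation, given by the Gram--Schmidt procedure, $\psi(z_k)\in H_k$ for $k=1,\dots,d$. Since the spaces $H_k$ increase, $H_k$ contains $\psi(z_1),\dots,\psi(z_k)$. Hence every $x\in\psi(T)$ satisfies
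\[
\Big(\sum_{i=k}^dx_i^2\Big)^{1/2}=\dist(x,H_k)\le2\eps_k(T)\le\frac Ak\qquad\text{for }k=1,\dots,d .
\]
Thus $\psi(T)\subset AK_d$.

For $x\in K_d$, summation by parts and the inequality $k^3-(k-1)^3\le 3k^2$ give
\[
\sum_{i=1}^di^3x_i^2=\sum_{k=1}^d\big(k^3-(k-1)^3\big)\sum_{i=k}^dx_i^2\le3d .
\]
So $K_d$ lies in an ellipsoid with semiaxes $(3d)^{1/2}i^{-3/2}$. The unit ball has volume at most $(2\pi e/d)^{d/2}$, and $d!\ge(d/e)^d$. Therefore
\[
\vol(K_d)\le\Big(\frac{2\pi e}{d}\Big)^{d/2}\frac{(3d)^{d/2}}{(d!)^{3/2}}\le\big(\sqrt{6\pi}\,e^2\,d^{-3/2}\big)^d .
\]
Since $\sqrt{6\pi}\,e^2<33$, this proves \eqref{eq:volK}.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

We now start from a nonempty open set $U\subset\R^d$ of finite volume, with smoothing $f_t$ as in \eqref{eq:ft}. When $\vol(U)$ is small, our aim is to build a Lipschitz image of $T$ which no rigid motion carries into $U$. We work at the scale where the first Gaussian displacements have variance about $1$ in each coordinate, and we rescale at the end.

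\subsection{Averaging over Rigid Motions}
The following quantities measure how well a finite configuration fits into $U$.

\begin{definition}
For a list $X=(x_1,\dots,x_n)$ of points of $\R^d$ and $t>0$, define
\[
F_t(X;g)\coloneqq\prod_{i=1}^nf_t(gx_i),\qquad I_t(X)\coloneqq\int_GF_t(X;g)\,dg,\qquad M_t(X)\coloneqq\sup_{g\in G}F_t(X;g).
\]
\end{definition}

Since $0<F_t(X;g)\le f_t(gx_1)$, equation \eqref{eq:basic} gives $0<I_t(X)\le\vol(U)$. We need to bound the supremum $M_t$, but it is the integral $I_t$ which behaves well under random perturbations of $X$. The next lemma passes from one to the other.

\begin{lemma}\label{lem:sup}
Let $X$ be a list of $n$ points of norm at most $3\sqrt d$. Let $t,\kappa\in(0,1]$, and put $s=(1+\kappa)t$. Then
\[
I_t(X)\le e^{\kappa dn}I_s(X)\qquad\text{and}\qquad M_t(X)\le e^{\kappa dn}\Big(\frac{12}{\kappa\sqrt t}\Big)^{d(d+1)}I_s(X).
\]
\end{lemma}

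\begin{proof}
The first inequality follows from Lemma~\ref{lem:harnack} with $x=y$. For the second, fix $g\in G$ and let $\theta=\kappa\sqrt t/4$. If $g'$ lies in the neighborhood of $g$ described in Lemma~\ref{lem:nbhd}, then
\[
|g'x_i-gx_i|\le3\theta\sqrt d+\theta\sqrt d=\kappa\sqrt{td}\qquad\text{for all }i .
\]
By Lemma~\ref{lem:harnack}, $F_t(X;g)\le e^{\kappa dn}F_s(X;g')$. Integrating in $g'$ over the neighborhood gives
\[
(\theta/3)^{d(d+1)}F_t(X;g)\le e^{\kappa dn}I_s(X).
\]
Since $3/\theta=12/(\kappa\sqrt t)$ and $g$ was arbitrary, the result follows.
\end{proof}

Next, we replace each point by several nearby points and reduce the amount of smoothing.

\begin{lemma}\label{lem:branch}
Let $X=(x_1,\dots,x_n)$, let $m\ge1$ be an integer, and let $0<s<t$ and $\lambda>1$. There are vectors $\xi_{i,l}$, for $1\le i\le n$ and $1\le l\le m$, such that $|\xi_{i,l}|\le\lambda\sqrt{td}$ and the list $X'$ of the $mn$ points $x_i+\xi_{i,l}$ satisfies
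\[
I_s(X')\le(1-\lambda^{-2})^{-mn}\int_GF_t(X;g)^m\,dg .
\]
\end{lemma}

\begin{proof}
Take the $\xi_{i,l}$ to be independent centered Gaussian vectors with covariance $(t-s)I$. By independence, \eqref{eq:semigroup} and Tonelli's theorem,
\[
\E\, I_s(X')=\int_GF_t(X;g)^m\,dg .
\]
Let $\Omega_0$ be the event that $|\xi_{i,l}|\le\lambda\sqrt{td}$ for all $i$ and $l$. Since $\E|\xi_{i,l}|^2\le td$, Markov's inequality and independence show that $\Omega_0$ has probability at least $(1-\lambda^{-2})^{mn}$. As $I_s(X')\ge0$, we obtain
\[
\E\big[I_s(X')\mid\Omega_0\big]\le(1-\lambda^{-2})^{-mn}\,\E\, I_s(X').
\]
We choose an outcome in $\Omega_0$ at which $I_s(X')$ does not exceed this conditional expectation.
\end{proof}

\subsection{A Branching Configuration}
We iterate the two lemmas along a forest.

\begin{notation}
Let $N\coloneqq18(d+1)$. Let $\mathcal V$ be the forest which has $N$ roots and in which every node has two children. Its $j$th generation $\mathcal V_j$, for $j\ge0$, has $N_j\coloneqq2^jN$ nodes. Given vectors $(\xi_v)_{v\in\mathcal V}$, we let $x_v$ be the sum of $\xi_u$ over the nodes $u$ on the path from the root of $v$ to $v$, including both ends. We write $X_j\coloneqq(x_v)_{v\in\mathcal V_j}$. Finally, we set
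\[
\sigma_j\coloneqq8^{-j^2},\qquad t_j\coloneqq\sigma_{j+1}^2,\qquad r_j\coloneqq2^{j+1}\sigma_j\sqrt d .
\]
The first values of $r_j/\sqrt d$ are $2$, $1/2$, $2^{-9}$ and $2^{-23}$, and
\begin{equation}\label{eq:sums}
\sum_{j\ge0}r_j<3\sqrt d,\qquad\sum_{j\ge0}6^jr_j<5.1\sqrt d .
\end{equation}
\end{notation}

\begin{proposition}\label{prop:forest}
There are vectors $(\xi_v)_{v\in\mathcal V}$, with $|\xi_v|\le r_j$ for $v\in\mathcal V_j$, such that
\begin{equation}\label{eq:forest}
\limsup_{j\to\infty}M_{t_j}(X_j)^{1/N_j}\le e^{1.7d}\vol(U).
\end{equation}
\end{proposition}

\begin{proof}
For $j\ge0$, put
\[
\kappa_j\coloneqq2^{-j-3},\qquad s_j\coloneqq(1+\kappa_j)t_j,\qquad q_j\coloneqq1-4^{-j-1},\qquad D_j\coloneqq\Big(\frac{12}{\kappa_j\sigma_{j+1}}\Big)^{d(d+1)}.
\]
Since $\sigma_{j+1}\le\sigma_j/8$, we have $s_0<1$ and $s_{j+1}<t_j$. We choose the vectors one generation at a time, and we write $J_j\coloneqq I_{s_j}(X_j)$.

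For the roots, apply Lemma~\ref{lem:branch} to the one-point list $(0)$, with $m=N$, $t=1$, $s=s_0$ and $\lambda=2$. This gives vectors of norm at most $r_0$. By \eqref{eq:basic},
\begin{equation}\label{eq:start}
J_0\le q_0^{-N}\int_{\R^d}f_1(a)^N\,da\le q_0^{-N}\vol(U)^N .
\end{equation}

Suppose that generations $0,\dots,j$ have been chosen. By \eqref{eq:sums}, the points of $X_j$ have norm at most $3\sqrt d$. Lemma~\ref{lem:sup} therefore gives
\begin{equation}\label{eq:IM}
I_{t_j}(X_j)\le e^{\kappa_jdN_j}J_j,\qquad M_{t_j}(X_j)\le e^{\kappa_jdN_j}D_jJ_j .
\end{equation}
Apply Lemma~\ref{lem:branch} to $X_j$, with $m=2$, $t=t_j$, $s=s_{j+1}$ and $\lambda=2^{j+2}$. The new vectors have norm at most $2^{j+2}\sigma_{j+1}\sqrt d=r_{j+1}$, and
\begin{equation}\label{eq:step}
J_{j+1}\le q_{j+1}^{-2N_j}\,M_{t_j}(X_j)\,I_{t_j}(X_j)\le q_{j+1}^{-2N_j}\,e^{2\kappa_jdN_j}D_jJ_j^2 .
\end{equation}
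This completes the construction.

It remains to add up the losses. Let $a_j\coloneqq N_j^{-1}\log J_j$ and
\[
b_j\coloneqq\frac{\log D_j}{N_j}=\frac{d}{18}\,2^{-j}\Big(\log12+(j+3)\log2+(j+1)^2\log8\Big).
\]
Since $N_{j+1}=2N_j$, inequalities \eqref{eq:start} and \eqref{eq:step} become
\begin{equation}\label{eq:recursion}
a_0\le\log\vol(U)-\log q_0,\qquad a_{j+1}\le a_j+\kappa_jd+\frac{b_j}2-\log q_{j+1}.
\end{equation}
We have $\sum_j\kappa_j=1/4$. Since $-\log(1-y)\le 4y/3$ for $0\le y\le1/4$, we also have $-\sum_j\log q_j\le4/9$. Finally, the identities
\[
\sum_{j\ge0}2^{-j-1}=1,\qquad\sum_{j\ge0}(j+3)2^{-j-1}=4,\qquad\sum_{j\ge0}(j+1)^22^{-j-1}=6
\]
show that
\[
\sum_{j\ge0}\frac{b_j}2=\frac d{18}\log\big(12\cdot2^4\cdot8^6\big)<d,
\]
because the logarithm is less than $17.74$. Summing \eqref{eq:recursion}, we get
\[
a_j\le\log\vol(U)+\frac d4+d+\frac49\le\log\vol(U)+1.7d\qquad\text{for all }j .
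\]
By \eqref{eq:IM}, $N_j^{-1}\log M_{t_j}(X_j)\le a_j+\kappa_jd+b_j$. Since $\kappa_j$ and $b_j$ tend to $0$, this proves \eqref{eq:forest}.
\end{proof}

\begin{remark}
The factor $D_j$ is the cost of specifying a rigid motion to the precision needed at generation $j$. It is shared among $N_j$ points, and $N_j$ grows much faster than $\log D_j$. For this reason, no regularity of $U$ is needed.
\end{remark}

\subsection{Realizing the Configuration by a Lipschitz Map}
Here we use connectedness, which provides room in $T$ for two children inside the ball assigned to each node.

\begin{proposition}\label{prop:realize}
Let $T$ be compact and connected, and let $0<\delta<\eps_N(T)$. Suppose that $|\xi_v|\le r_j$ for all $j$ and all $v\in\mathcal V_j$. Then there is a map $\psi:T\to\R^d$, with Lipschitz constant at most $41\sqrt d/\delta$, such that
\begin{equation}\label{eq:close}
\lim_{j\to\infty}\ \max_{v\in\mathcal V_j}\dist\big(x_v,\psi(T)\big)=0 .
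\end{equation}
\end{proposition}

\begin{proof}
Let $\rho_j\coloneqq6^{-j}\delta/2$. To each $v\in\mathcal V_j$ we assign a point $z_v\in T$ and the open ball $B_v$ of radius $\rho_j$ about $z_v$.

For the roots, part (1) of Lemma~\ref{lem:points} provides points whose pairwise distances exceed $\delta$. Their balls are disjoint. Now let $v\in\mathcal V_j$, and suppose that $z_v$ has been chosen. The diameter of $T$ exceeds $\delta$, so the continuous function $\dist(z_v,\cdot)$ takes a value greater than $\delta/2$. It also takes the value $0$. Since $T$ is connected, there is a point $z'$ with $\dist(z_v,z')=\rho_j/3$. We assign $z_v$ and $z'$ to the two children of $v$. Their balls have radius $\rho_j/6$, so they are disjoint and lie within distance $\rho_j/2$ of $z_v$. By induction, the balls of each generation are pairwise disjoint.

Let $\chi:[0,\infty)\to[0,1]$ be equal to $1$ on $[0,1/2]$, equal to $0$ on $[1,\infty)$, and affine on $[1/2,1]$. Define
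\begin{equation}\label{eq:psi}
\psi_j(z)\coloneqq\sum_{v\in\mathcal V_j}\chi\Big(\frac{\dist(z,z_v)}{\rho_j}\Big)\xi_v,\qquad\psi\coloneqq\sum_{j\ge0}\psi_j .
\end{equation}
At each point of $T$, at most one term of $\psi_j$ is nonzero. Hence $|\psi_j|\le r_j$, and the series converges uniformly. In the difference of the values of $\psi_j$ at two points, at most two terms are nonzero, and each term of $\psi_j$ is $(2r_j/\rho_j)$-Lipschitz. By \eqref{eq:sums}, the Lipschitz constant of $\psi$ is therefore at most
\begin{equation}\label{eq:lip}
\sum_{j\ge0}\frac{4r_j}{\rho_j}=\frac8\delta\sum_{j\ge0}6^jr_j<\frac{40.8\sqrt d}{\delta}.
\end{equation}

Finally, let $v\in\mathcal V_j$ and $i\le j$, and let $u$ be the node of generation $i$ on the path to $v$. Then $\dist(z_v,z_u)\le\rho_i/2$, so $\psi_i(z_v)=\xi_u$. It follows that $\sum_{i\le j}\psi_i(z_v)=x_v$, and so $|\psi(z_v)-x_v|\le\sum_{i>j}r_i$. This proves \eqref{eq:close}.
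\end{proof}

\subsection{The Main Theorem}
Combining the two propositions gives the lower bound.

\begin{theorem}\label{thm:lower}
Let $T$ be a compact connected metric space, and let $N=18(d+1)$. Every $T$-cover $E\subset\R^d$ satisfies
\[
\vol(E)\ge\Big(\frac{\eps_N(T)}{246\sqrt d}\Big)^d .
\]
\end{theorem}

\begin{proof}
Suppose otherwise. Then there is $0<\delta<\eps_N(T)$ such that $\vol(E)<(\delta/(246\sqrt d))^d$. Put $L\coloneqq41\sqrt d/\delta$. The dilate $LE$ is nonempty and has outer measure less than $6^{-d}$. It is therefore contained in an open set $U$ with $\vol(U)<6^{-d}$. Apply Proposition~\ref{prop:forest} to $U$. Since $e^{1.7}<6$, the resulting vectors satisfy
\begin{equation}\label{eq:lessone}
\limsup_{j\to\infty}M_{t_j}(X_j)^{1/N_j}<1 .
\end{equation}

Let $\psi$ be the map given by Proposition~\ref{prop:realize} for these vectors. As $\psi/L$ is $1$-Lipschitz, $E$ contains a congruent copy of $\psi(T)/L$. Hence there is $g\in G$ with $g\psi(T)\subset LE\subset U$. The set $g\psi(T)$ is compact and $U$ is open, so $U$ contains the $2\eta$-neighborhood of $g\psi(T)$ for some $\eta>0$.

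By \eqref{eq:close}, for all large $j$ and all $v\in\mathcal V_j$, the ball of radius $\eta$ about $gx_v$ lies in $U$. Markov's inequality gives $f_{t_j}(gx_v)\ge1-dt_j/\eta^2$. Consequently, for all large $j$,
\[
M_{t_j}(X_j)^{1/N_j}\ge F_{t_j}(X_j;g)^{1/N_j}\ge1-\frac{dt_j}{\eta^2}.
\]
The right-hand side tends to $1$, which contradicts \eqref{eq:lessone}.
\end{proof}

We can now prove the two results stated in the introduction.

\begin{theorem}\label{thm:main}
For every compact connected metric space $T$ and every $d\ge1$,
\[
10^{-5}\,\frac{\eps_d(T)}{\sqrt d}\ \le\ W_d(T)^{1/d}\ \le\ \Wc_d(T)^{1/d}\ \le\ 400\,\frac{\eps_d(T)}{\sqrt d}.
\]
\end{theorem}

\begin{proof}
Since $d\le N\le36d$, Lemma~\ref{lem:regular} gives $\eps_N(T)\ge\eps_d(T)/216$. The first inequality follows from Theorem~\ref{thm:lower}, because $246\cdot216<10^5$. The second holds by definition. For the third, Lemma~\ref{lem:regular} shows that the constant $A$ in Proposition~\ref{prop:upper} is at most $12d\,\eps_d(T)$. Hence $\vol(AK_d)^{1/d}\le396\,\eps_d(T)/\sqrt d$.
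\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worm}]
Take $T=[0,1]$, so that $\eps_n(T)=1/(2n)$. Then $A=1$ in Proposition~\ref{prop:upper}, which gives the upper bound. Also $\eps_N(T)\ge1/(72d)$ and $246\cdot72<18000$, so Theorem~\ref{thm:lower} gives the lower bound.
\end{proof}

\section{Examples}\label{sec:examples}

In this section, we apply the preceding results to three further families of shapes.

\begin{example}[Smooth curves]
The lower bound in Theorem~\ref{thm:worm} remains true for sets which are only required to cover the images of $C^\infty$ maps $[0,1]\to\R^d$ of length at most $1$. To see this, replace $\chi$ in \eqref{eq:psi} by a smooth function with values in $[0,1]$ which equals $1$ on $[0,1/2]$, vanishes on $[1,\infty)$, and has slope at most $2.005$ in absolute value. The bound \eqref{eq:lip} is multiplied by $1.0025$ and stays below $41\sqrt d/\delta$. For each $k$, the $k$th derivative of $\psi_j$ is $O(6^{jk}r_j)$, which is summable in $j$. Thus $\psi$ is smooth, and the proof of Theorem~\ref{thm:lower} applies unchanged. This gives a quantitative counterpart of Marstrand's theorem \cite{Marstrand}.
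\end{example}

\begin{example}[Paths of finite $p$-variation]
Let $p\ge1$, and let $T_p$ be the interval $[0,1]$ with the metric $|s-t|^{1/p}$. The $1$-Lipschitz images of $T_p$ are exactly the images of continuous paths of $p$-variation at most $1$, by the usual reparametrization \cite[Chapter 5]{FV}. Since $\eps_n(T_p)=(2n)^{-1/p}$, Theorems~\ref{thm:lower} and~\ref{thm:main} give
\[
\frac{1}{18000}\,d^{-1/2-1/p}\le W_d(T_p)^{1/d}\le\Wc_d(T_p)^{1/d}\le400\,d^{-1/2-1/p},
\]
uniformly in $p$.
\end{example}

\begin{example}[Lipschitz surfaces]
Let $T=[0,1]^m$ with the Euclidean metric. A volume comparison and a subdivision into cubes show that $\eps_d(T)$ is comparable to $d^{-1/m}$, with constants depending only on $m$. By Theorem~\ref{thm:main}, both $W_d(T)^{1/d}$ and $\Wc_d(T)^{1/d}$ are comparable to $d^{-1/2-1/m}$. For instance, the order is $d^{-1}$ for $1$-Lipschitz images of the unit square.
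\end{example}

\section{Failure of the Lower Bound Without Connectedness}\label{sec:connected}

The lower bound in Theorem~\ref{thm:main} is expressed through the geometry of $T$ at the single scale $\eps_d(T)$. Its proof, however, uses all smaller scales as well. The following standard Baire category argument shows that some hypothesis on these scales is necessary.

\begin{proposition}
If $T$ is a countable compact metric space with more than $d$ points, then $\eps_d(T)>0$ and $W_d(T)=0$.
\end{proposition}

\begin{proof}
Choose $d+1$ distinct points of $T$. In any cover by $d$ balls, two of these points lie in the same ball, so $\eps_d(T)>0$. Next, let $E\subset\R^d$ be a dense $G_\delta$ set of measure zero. For any map $\psi:T\to\R^d$, the countable intersection $\bigcap_{z\in T}(E-\psi(z))$ is nonempty by Baire's theorem. Every point $a$ of this intersection satisfies $a+\psi(T)\subset E$. Thus $E$ is a $T$-cover.
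\end{proof}

\appendix

\section{Notation and Conventions}\label{apx:notation}

\begin{center}
\small
\begin{tabular}{ll}
\toprule
Symbol & Meaning\\
\midrule
$G$ & rigid motions of $\R^d$, with the measure $dR\,da$\\
$T$, $\eps_n(T)$ & a compact metric space and its entropy numbers\\
$W_d(T)$, $\Wc_d(T)$ & infimal volumes of $T$-covers and of convex $T$-covers\\
$K_d$ & the convex body in \eqref{eq:Kd}\\
$U$, $f_t$ & an open set and its Gaussian smoothing with variance $t$\\
$F_t(X;g)$ & the product of $f_t(gx)$ over the points $x$ of the list $X$\\
$I_t(X)$, $M_t(X)$ & the integral and the supremum of $F_t(X;g)$ over $g\in G$\\
$\mathcal V$, $N$, $N_j$ & the forest, its number of roots, and the size of generation $j$\\
$\xi_v$, $x_v$ & the displacement and the position of the node $v$\\
$r_j$, $t_j$ & the displacement bound and the smoothing variance at generation $j$\\
\bottomrule
\end{tabular}
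\end{center}

Curves may intersect themselves, lists may contain repeated points, and metric spaces are nonempty.

\section{Proofs of Lemmas}\label{apx:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:nbhd}]
Choose a maximal subset of $O(d)$ whose pairwise distances in operator norm exceed $\theta$. In the $d^2$-dimensional space of all matrices, the operator norm balls of radius $\theta/2$ about its points are disjoint. They lie in the ball of radius $1+\theta/2$ about the origin. Comparing volumes, the subset has at most $(1+2/\theta)^{d^2}\le(3/\theta)^{d^2}$ points.

By maximality, the closed balls of radius $\theta$ about these points cover $O(d)$. All closed balls of radius $\theta$ in $O(d)$ have the same Haar measure, so this measure is at least $(\theta/3)^{d^2}$. The translations contribute the factor $(2\theta)^d\ge(\theta/3)^d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:points}]
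For part (1), note that $n$ or fewer closed balls of radius $\delta$ cannot cover $T$. We can therefore choose $n+1$ points successively, each at distance greater than $\delta$ from the previous ones.

For part (2), choose $z_1$ arbitrarily. Let $z_{k+1}$ be a point farthest from $\{z_1,\dots,z_k\}$, and let $\delta_k$ be its distance from this set. Every point of $T$ is within distance $\delta_k$ of $\{z_1,\dots,z_k\}$. The numbers $\delta_k$ are nonincreasing, so $z_1,\dots,z_{k+1}$ have pairwise distances at least $\delta_k$. If $k$ balls of radius $\eps$ cover $T$, then two of these $k+1$ points lie in the same ball, and $\delta_k\le2\eps$. Hence $\delta_k\le2\eps_k(T)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
We may assume that $\eps_k(T)>0$. Let $0<\delta<\eps_k(T)$ and $u>2\eps_n(T)$. It suffices to prove that $\delta\le3nu/k$. This is clear if $\delta\le u$, so suppose that $\delta>u$, and put $\ell\coloneqq\lfloor(\delta-u)/(2u)\rfloor\ge0$.

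By part (1) of Lemma~\ref{lem:points}, there are points $z_0,\dots,z_k$ whose pairwise distances exceed $\delta$. By connectedness, for each $i$ and each $l=0,\dots,\ell$, there is a point $y_{i,l}$ with $\dist(y_{i,l},z_i)=lu$. Two of these points with the same $i$ are at distance at least $u$. Two with different values of $i$ are at distance greater than $\delta-2\ell u\ge u$.

On the other hand, $T$ is covered by $n$ balls of radius less than $u/2$, and each such ball contains at most one of the points $y_{i,l}$. Thus $(k+1)(\ell+1)\le n$. It follows that $(\delta-u)/(2u)<\ell+1\le n/k$, and so $\delta<u(1+2n/k)\le3nu/k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:harnack}]
For every $z\in\R^d$, we have $|y-z|^2\le(1+\kappa)|x-z|^2+(1+\kappa^{-1})|x-y|^2$. Dividing by $2(1+\kappa)t$ and using the bound on $|x-y|$, we get
\[
\frac{|y-z|^2}{2(1+\kappa)t}\le\frac{|x-z|^2}{2t}+\frac{|x-y|^2}{2\kappa t}\le\frac{|x-z|^2}{2t}+\frac{\kappa d}2 .
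\]
Substituting this into \eqref{eq:ft} gives
\[
f_t(x)\le(1+\kappa)^{d/2}e^{\kappa d/2}f_{(1+\kappa)t}(y)\le e^{\kappa d}f_{(1+\kappa)t}(y).\qedhere
\]
\end{proof}

\end{document}
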